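# Guay's evaluation map: all ranks, the exact range of parameters, and the kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guay and Kodera constructed an evaluation homomorphism from the affine Yangian $Y_{\varepsilon_1,\varepsilon_2}(\widehat{\mathfrak{sl}}_N)$ to the completed enveloping algebra of $\widehat{\mathfrak{gl}}_N$ at level $k$, assuming $N\ge3$ and $\hbar k=-N\varepsilon_1$. We construct it for all $N\ge 2$, with a closed formula for every generator. We prove that for $\varepsilon_1\neq0$ its kernel is generated by the single relation fixing the level. We also prove that a degree-preserving evaluation map exists if and only if $(\hbar k+N\varepsilon_1)(\hbar k+N\varepsilon_2)=0$.

## 1. Setting and results

### 1.1. The algebras

Fix $N\ge2$ and $\varepsilon_1,\varepsilon_2,k\in\mathbb C$, and put $\hbar=\varepsilon_1+\varepsilon_2$. All congruences are modulo $N$, and $\{x,y\}=xy+yx$. For $i,j\in\mathbb Z/N$ let
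$$C_{ij}=2\delta_{ij}-\delta_{j,i+1}-\delta_{j,i-1},\qquad m_{ij}=\delta_{j,i-1}-\delta_{j,i+1}.$$

The affine Yangian $Y=Y_{\varepsilon_1,\varepsilon_2}$ has generators $x^\pm_{i,r},h_{i,r}$ ($i\in\mathbb Z/N$, $r\ge0$). In its relations below, $y$ stands for either $h$ or $x^\pm$:
$$[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},x^\pm_{j,s}]=\pm C_{ij}x^\pm_{j,s},\tag{Y1}$$
$$[y_{i,r+1},x^\pm_{j,s}]-[y_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{\hbar}{2}C_{ij}\{y_{i,r},x^\pm_{j,s}\}-\tfrac{\varepsilon_1-\varepsilon_2}{2}m_{ij}[y_{i,r},x^\pm_{j,s}],\tag{Y2}$$
$$\operatorname{Sym}_{r_1,\dots,r_n}\operatorname{ad}x^\pm_{i,r_1}\cdots\operatorname{ad}x^\pm_{i,r_n}(x^\pm_{j,s})=0\qquad(i\ne j,\ n=1-C_{ij}).\tag{Y3}$$
When $N=2$ and $i\ne j$, (Y2) is replaced by the standard relations [BT, §1.2]
$$\begin{gathered}{}[y_{i,r+2},x^\pm_{j,s}]-2[y_{i,r+1},x^\pm_{j,s+1}]+[y_{i,r},x^\pm_{j,s+2}]+\varepsilon_1\varepsilon_2[y_{i,r},x^\pm_{j,s}]\\ =\mp\hbar\big(\{y_{i,r+1},x^\pm_{j,s}\}-\{y_{i,r},x^\pm_{j,s+1}\}\big),\\ [h_{i,1},x^\pm_{j,s}]=\mp\big(2x^\pm_{j,s+1}+\hbar\{h_{i,0},x^\pm_{j,s}\}\big).\end{gathered}\tag{Y2$'$}$$
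The element $\mathbf c=\sum_ih_{i,0}$ is central.

Let $U$ be the enveloping algebra of Kodera's $\widehat{\mathfrak{gl}}_N^{(+)}$ at level $k$. It is generated by $X(r)=X\otimes t^r$ ($X\in\mathfrak{gl}_N$, $r\in\mathbb Z$), with
$$[X(r),X'(s)]=[X,X'](r+s)+r\delta_{r+s,0}\big(k\operatorname{tr}XX'+\operatorname{tr}X\operatorname{tr}X'\big).$$
It is graded by $\deg X(r)=r$. With the usual triangular decomposition, its degreewise completion is
$$\widehat U=\bigoplus_{d\in\mathbb Z}\ \prod_{s-r=d}U(\hat{\mathfrak n}_-)[-r]\otimes U(\mathfrak h)\otimes U(\hat{\mathfrak n}_+)[s].$$

Arrange the generators in a $\mathbb Z\times\mathbb Z$ matrix:
$$E_{i+rN,\,j+sN}=E_{ij}(s-r)-\delta_{ij}\delta_{rs}\,rk\qquad(1\le i,j\le N).$$
The Chevalley generators of $\widehat{\mathfrak{sl}}_N$ are then $E_{i,i+1}$ and $E_{i+1,i}$ for $i\in\mathbb Z/N$.

An **evaluation map** is an algebra homomorphism $Y\to\widehat U$ that sends $x^+_{i,0}\mapsto E_{i,i+1}$ and $x^-_{i,0}\mapsto E_{i+1,i}$ and preserves degrees. Here $\deg x^\pm_{i,r}=\pm\delta_{i0}$ and $\deg h_{i,r}=0$.

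### 1.2. Previous results

Guay [G] found the evaluation map. Kodera [K1] proved that it exists when $N\ge3$ and $\hbar k=-N\varepsilon_1$, with formulas for the generators with $r\le1$. He left open both the case $N=2$ and the case of general parameters. In [K2] he showed that the image contains $U$ if $\varepsilon_1\ne0$.

For $N\ge3$, Ueda [U2] recently computed the images of all $x^\pm_{i,r}$ with $i\neq0$, using elements for which he verified part of the RTT relations. He also raised the problem of finding the kernel. Super analogues are constructed in [U1], and evaluation modules are studied in [BMRT].

### 1.3. New results

For $a,b,q\in\mathbb Z$ define
$$K^q_{ab}(u)=\sum_{r\ge0}u^{-r-1}\sum_{n_1,\dots,n_r\le q}E_{an_1}E_{n_1n_2}\cdots E_{n_rb}.$$
The inner sums converge in $\widehat U$, because if some $n_l$ is very negative, then the right factor $E_{n_ln_{l+1}}\cdots E_{n_rb}$ has large degree. Put
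$$w_{ab}(u)=\sum_{r\ge0}w^{(r)}_{ab}u^{-r-1}=K^{\min(a,b)}_{ab}(u),$$
$$e_a=w_{a,a+1},\qquad f_a=w_{a+1,a},\qquad g_a=u^{-1}(1+w_{aa}).$$
Write $x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r-1}$ and $h_i(u)=1+\hbar\sum_rh_{i,r}u^{-r-1}$. If $\hbar\ne0$, rescaling the generators with index $r$ by $\hbar^r$ reduces everything to $\hbar=1$.

**Theorem A.** *Let $N\ge2$, $\hbar=1$, $k=-N\varepsilon_1$ and $\alpha\in\mathbb C$. Put $u_i=u-\alpha+i\varepsilon_1$. There is an evaluation map $\operatorname{ev}_\alpha$ with*
$$x_i^+(u)\mapsto e_i(u_i),\qquad x_i^-(u)\mapsto f_i(u_i),\qquad h_i(u)\mapsto g_i(u_i)\,g_{i+1}(u_i)^{-1}.$$
*For $N\ge3$ it is Kodera's map $\operatorname{ev}^+_\alpha$.*

**Theorem B.** *If moreover $\varepsilon_1\ne0$, then $\ker\operatorname{ev}_\alpha=(\mathbf c-k)Y$. The image is the subalgebra generated by all $w^{(r)}_{ab}$, and it contains $U$. Thus $Y/(\mathbf c-k)$ is a dense subalgebra of $\widehat U$.*

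**Theorem C.** *Let $N\ge2$ and let $\varepsilon_1,\varepsilon_2,k$ be arbitrary. An evaluation map exists if and only if*
$$(\hbar k+N\varepsilon_1)(\hbar k+N\varepsilon_2)=0.$$

To my knowledge, Theorem A is new for $N=2$, and the kernel in Theorem B and the necessity in Theorem C are new for every $N$. Theorem B contrasts with finite type, where the evaluation map $Y(\mathfrak{gl}_N)\to U(\mathfrak{gl}_N)$ kills every $t^{(r)}_{ij}$ with $r\ge2$. In the remaining case $\varepsilon_1=0$, all coefficients of $\prod_ih_i(u)-1$ lie in the kernel; we do not determine the kernel there.

Several ideas come from elsewhere. The resolvent of a half-infinite matrix of currents is modelled on the Nazarov–Sklyanin Lax operator for $\widehat{\mathfrak{gl}}_1$ [NS]. Triangular factorizations of matrices of currents appear in Neguț's work on deformed $W$-algebras [N]. The use of logarithms of Cartan currents in §3 is due to Levendorskiĭ [L]. Lemma 7 adapts an argument of Moody, Rao and Yokonuma [MRY].

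### 1.4. Notation

For $\phi=\sum\phi_rz^r\in\mathbb C[z]$ write $x_i^\pm[\phi]=\sum\phi_rx^\pm_{i,r}$, and similarly for other series. For $\hbar\ne0$, summing over $r$ shows that the relations between $h$ and $x^\pm$ are equivalent to
$$h_i(u)\,x_j^\pm[\phi]\,h_i(u)^{-1}=x_j^\pm[\rho_{ij}(u-z)^{\pm1}\phi],\tag{1}$$
where, for every $N\ge2$,
$$\rho_{ij}(y)=\Big(\frac{y+\hbar}{y-\hbar}\Big)^{\delta_{ij}}\Big(\frac{y-\varepsilon_1}{y+\varepsilon_2}\Big)^{\delta_{j,i+1}}\Big(\frac{y-\varepsilon_2}{y+\varepsilon_1}\Big)^{\delta_{j,i-1}}.$$

The element $\tilde h_i=h_{i,1}-\frac\hbar2h_{i,0}^2$ satisfies $[\tilde h_i,x^\pm_{i,r}]=\pm2x^\pm_{i,r+1}$.

We write $\omega$ both for the anti-automorphism of $Y$ that exchanges $x^+_{i,r}$ with $x^-_{i,r}$ and fixes $h_{i,r}$, and for the anti-automorphism $E_{ab}\mapsto E_{ba}$ of $\widehat U$. Note that $\omega(w_{ab})=w_{ba}$.

## 2. The periodic matrix

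The definition of $E_{ab}$ gives $E_{a+N,b+N}=E_{ab}-k\delta_{ab}$ and
$$[E_{ab},E_{cd}]=\sum_{n\in N\mathbb Z}\big(\delta_{b,c+n}E_{a,d+n}-\delta_{a,d+n}E_{c+n,b}\big)+\frac{b-a}{N}\,\delta_{a\equiv b}\,\delta_{a+c,b+d}.\tag{2}$$

**Lemma 1.** *For all integers $a,b,i,q$,*
$$K^q_{ab}=K^{q-1}_{ab}+K^{q-1}_{aq}K^q_{qb},\tag{3}$$
$$[E_{i,i+1},K^q_{ab}]=\delta_{a\equiv i+1}K^q_{a-1,b}-\delta_{b\equiv i}K^q_{a,b+1}-\delta_{q\equiv i}K^q_{a,q+1}K^q_{qb}.\tag{4}$$

*Proof.* For (3), split the sum at the first $l$ with $n_l=q$.

By (2), $[E_{i,i+1},E_{ab}]=\delta_{a\equiv i+1}E_{a-1,b}-\delta_{b\equiv i}E_{a,b+1}$. Apply the Leibniz rule. The two outer indices give the first two terms of (4). At each inner index the contributions cancel in pairs, except for the boundary term $-\delta_{q\equiv i}\cdots E_{\bullet,q+1}E_{q,\bullet}\cdots$. These boundary terms give the last term. ∎

Call a $U$-module *smooth* if each vector is killed by all homogeneous elements of sufficiently large degree. The algebra $\widehat U$ acts on smooth modules. By the PBW theorem it acts faithfully on the family of smooth modules $U/\sum_{s>n}U\cdot U(\hat{\mathfrak n}_+)[s]$, $n\ge0$. So identities in $\widehat U$ may be checked on an arbitrary smooth module $M$.

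Fix $p\in\mathbb Z$. Let $V$ have basis $v_a$ ($a\le p$), and put $v_a=0$ for $a>p$. The matrix $L=(E_{ab})_{a,b\le p}$ acts on $V\otimes M$ by
$$L(v_b\otimes m)=\sum_a v_a\otimes E_{ab}m,$$
a finite sum. Let $G^p(u)=(u-L)^{-1}$, expanded in $u^{-1}$. Then $g_p=G^p_{pp}$, and for $b>p$,
$$w_{pb}=\sum_{a\le p}G^p_{pa}E_{ab},\qquad w_{bp}=\sum_{a\le p}E_{ba}G^p_{ap}.$$
Shifting all indices by $N$ replaces $L$ by $L-k$. Therefore
$$g_{a+N}(u)=g_a(u+k),\qquad w_{a+N,b+N}(u)=w_{ab}(u+k)\quad(a\ne b).\tag{5}$$

For $n\in N\mathbb Z$ define operators on $V\otimes V$ by
$$P_n(v_b\otimes v_d)=v_{d+n}\otimes v_{b-n},\qquad S_n(v_b\otimes v_d)=v_{b+n}\otimes v_{d-n}.$$
Put $A=\sum_{n>0}P_n$ and $B=\sum_{n\le0}P_n$. These sums are finite on each vector. Let $L_1,L_2$ be the two copies of $L$ acting on $V\otimes V\otimes M$. The next identity is an analogue of the commutativity of Dunkl operators.

**Lemma 2.** $[L_1-A,\ L_2-B]=0$.

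*Proof.* The entry of $[L_1,L_2]$ from $v_b\otimes v_d$ to $v_a\otimes v_c$ is (2).

For $n\le0$, the $n$-th summand of (2) is the corresponding entry of $[L_1,P_n]$. Nothing is lost by truncation, since $c+n,d+n\le p$.

For $n>0$, the entry of $[P_n,L_2]$ is $\delta_{b,c+n}E_{a-n,d}-\delta_{a,d+n}E_{c,b-n}$. This also equals the $n$-th summand of (2), because the two diagonal corrections $kn/N$ cancel.

The last term of (2) is the entry of $-\sum_l\frac lNS_l$. Hence
$$[L_1,L_2]=[L_1,B]+[A,L_2]-\sum_{l\in N\mathbb Z}\tfrac lN S_l .$$

For $n>0\ge m$ we have $P_nP_m=S_{n-m}$ and $P_mP_n=S_{m-n}$: if an intermediate index exceeds $p$, so does a final one. Each positive $l\in N\mathbb Z$ equals $n-m$ for exactly $l/N$ such pairs. So $[A,B]=\sum_l\frac lNS_l$, and the lemma follows. ∎

Let $\sigma=P_0$ be the flip. Let $\mathsf G(u)=(G^p_{ab}(u))_{p-N<a,b\le p}$ and $\mathsf T(u)=\mathsf G(u)^{-1}$.

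**Proposition 3.** $(u-v+\sigma)\,\mathsf T_1(u)\mathsf T_2(v)=\mathsf T_2(v)\mathsf T_1(u)\,(u-v+\sigma)$.

*Proof.* Put $X_1=L_1-A$ and $X_2=\sigma X_1\sigma$. Since $B=\sigma+\sigma A\sigma$, Lemma 2 says that $[X_1,X_2]=(X_1-X_2)\sigma$. With $R=u-v+\sigma$, expanding gives
$$R(u-X_1)(v-X_2)=(v-X_2)(u-X_1)R.$$
Hence
$$(u-X_1)^{-1}(v-X_2)^{-1}R=R\,(v-X_2)^{-1}(u-X_1)^{-1}.$$

Let $\pi$ be the coordinate projection of $V$ onto the span of the $v_a$ with $a>p-N$. Then $A\pi_2=\pi_2A=0$. So $\pi_2$ commutes with $X_1$, and $\pi_2X_1=\pi_2L_1$. The same holds with $1$ and $2$ exchanged. Multiplying the last display on both sides by $\pi_1\pi_2$, which commutes with $R$, gives $\mathsf G_1(u)\mathsf G_2(v)R=R\,\mathsf G_2(v)\mathsf G_1(u)$. This is equivalent to the claim. ∎

Write $\mathsf T=\mathsf F\mathsf D\mathsf E$, with $\mathsf F$ lower unitriangular, $\mathsf D$ diagonal and $\mathsf E$ upper unitriangular.

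The matrix $\mathsf T$ is the Schur complement in $u-L$ of the block with indices $\le p-N$. Hence the inverse of its submatrix with indices $\le i$ is the corresponding corner of $G^i$. Block inversion gives
$$G^i_{ii}=g_i,\qquad G^i_{i-1,i}=e_{i-1}g_i,\qquad G^i_{i,i-1}=g_if_{i-1}.$$
Computing the same three entries from $\mathsf F\mathsf D\mathsf E$, we find
$$\mathsf D_{ii}=g_i^{-1},\qquad \mathsf E_{i,i+1}=-e_i,\qquad \mathsf F_{i+1,i}=-f_i .$$

By Proposition 3, $-u^{-1}\mathsf T(-u)$ satisfies the defining RTT relation of $Y(\mathfrak{gl}_N)$. The Drinfeld-type presentation of that algebra [BK, Theorem 5.2], rewritten with $u\mapsto-u$, therefore gives the following.

**Corollary 4.** *For every $p$, the series $g_i$ $(p-N<i\le p)$ and $e_j,f_j$ $(p-N<j<p)$ have these properties, with indices read as integers.*

1. *The coefficients of the $g_i$ commute with each other.*
2. *We have*
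$$g_i(u)\,e_j[\phi]\,g_i(u)^{-1}=e_j\Big[\Big(1+\frac{\delta_{ij}-\delta_{i,j+1}}{u-z}\Big)\phi\Big],$$
*and the same holds for $f_j$ with the inverse factor.*
3. *The series $e_j,\ f_j,\ g_jg_{j+1}^{-1}$ satisfy (Y1)–(Y3) for the finite Dynkin diagram $A_{N-1}$ with parameters $(0,1)$ in place of $(\varepsilon_1,\varepsilon_2)$.*

## 3. Proof of Theorem A

The shift $u\mapsto u-\alpha$ is an automorphism of $Y$, so we take $\alpha=0$. By (5) and $k=-N\varepsilon_1$, the proposed images depend only on $i$ modulo $N$. So does $\gamma_i(u)=g_i(u+i\varepsilon_1)$. In this section $x^\pm_{i,r}$ and $h_{i,r}$ denote the proposed images.

We have
$$x^+_{i,0}=E_{i,i+1},\qquad x^+_{i,1}=-i\varepsilon_1E_{i,i+1}+\sum_{a\le i}E_{ia}E_{a,i+1},$$
and $x^-_{i,r}=\omega(x^+_{i,r})$. For $1\le i\le N$ these are Kodera's formulas. The corresponding elements generate $Y$, so the last assertion of the theorem follows from the first.

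The substitution $u\mapsto u+i\varepsilon_1$ at node $i$ turns the relations with parameters $(0,1)$ into those with parameters $(\varepsilon_1,1-\varepsilon_1)=(\varepsilon_1,\varepsilon_2)$. Thus Corollary 4 proves every relation involving only nodes $\not\equiv p$. Each relation involves at most two nodes and $p$ is arbitrary. **This proves the theorem for $N\ge3$.**

Let $N=2$. The relations involving one node hold by the same argument. By Corollary 4 the $\gamma_i$ commute. Moreover, with $y=u-z$, conjugation by $\gamma_i(u)$ multiplies the argument $\phi$ of
$$x_i^\pm[\phi]\ \text{ by }\ \Big(\frac{y+1}{y}\Big)^{\pm1},\qquad x_{i-1}^\pm[\phi]\ \text{ by }\ \Big(\frac{y-\varepsilon_2}{y+\varepsilon_1}\Big)^{\pm1}.\tag{6}$$
Since $h_i(u)=\gamma_i(u)\gamma_{i+1}(u-\varepsilon_1)^{-1}$, the $h_{i,r}$ commute and (1) holds.

Three families remain, all with $i\ne j$: the relation $[x^+_{i,r},x^-_{j,s}]=0$, relation (Y3), and (Y2′) for $y=x^\pm$. The PBW coefficients of these identities are polynomials in $k$, so we may assume $\varepsilon_2=1+k/2\ne0$.

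*Reduction to the lowest instances.* Take logarithms in (6). The coefficient of $u^{-n}/n$ in $\log\frac{y+1}y$ is $z^n-(z-1)^n$, and these polynomials span $\mathbb C[z]$. So for each $\psi\in\mathbb C[z]$ there is a linear combination $\theta_i(\psi)$ of the coefficients of $\log(u\gamma_i(u))$ with
$$[\theta_i(\psi),x^\pm_i[\phi]]=\pm x^\pm_i[\psi\phi],\qquad[\theta_i(\psi),x^\pm_j[\phi]]=\mp x^\pm_j[\psi(z+\varepsilon_2)\phi].$$
The element $\theta_i(\psi)+\theta_j(\psi(z+\varepsilon_2))$ commutes with $x_j^\pm[\phi]$. Its adjoint action multiplies the argument of $x_i^\pm[\phi]$ by $\pm(\psi(z)-\psi(z+2\varepsilon_2))$. As $\varepsilon_2\neq0$, this difference can be any polynomial.

Repeated commutators with these elements produce each of the three families from its instance with all indices $r,s,r_l$ equal to $0$. For (Y3) we use that power sums generate the symmetric polynomials. The lowest instances of the first two families hold in $\widehat{\mathfrak{sl}}_2$.

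*The quadratic relation.* By $\omega$ and the antisymmetry of (Y2′) in the two nodes, it suffices to treat the sign $+$ and $(i,j)=(0,1)$. We drop the superscript $+$ and set
$$Z=[x_{0,1},x_{1,0}]-[x_{0,0},x_{1,1}]+\{x_{0,0},x_{1,0}\}.$$
By (1), $[\tilde h_1,x_{1,s}]=2x_{1,s+1}$ and $[\tilde h_1,x_{0,s}]=-2x_{0,s+1}$. Hence the required relation is
$$\tfrac12[Z,\tilde h_1]+\varepsilon_1\varepsilon_2[x_{0,0},x_{1,0}]=0.\tag{7}$$

Put $\Sigma^q_{ab}=\sum_{n\le q}E_{an}E_{nb}$. Then $x_{0,1}=\Sigma^0_{01}$ and $x_{1,1}=\Sigma^1_{12}-\varepsilon_1E_{12}$. Using (4) and $\Sigma^1_{13}=\Sigma^{-1}_{-1,1}-kE_{-1,1}$, we get
$$[E_{12},\Sigma^0_{01}]+[E_{01},\Sigma^1_{12}]=\Sigma^0_{-1,1}-\Sigma^0_{02}+\Sigma^1_{02}-\Sigma^1_{13}=\{E_{01},E_{12}\}+kE_{11}(1).$$
Since $[x_{0,0},x_{1,0}]=E_{22}(1)-E_{11}(1)$ and $k=-2\varepsilon_1$, it follows that
$$Z=\varepsilon_1I(1),\qquad\text{where } I(1)=E_{11}(1)+E_{22}(1).$$

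Finally, $[I(1),E_{ab}]=2\varepsilon_2\delta_{a,b+2}$. Up to a polynomial in $E_{11}$ and $E_{22}$, the element $\tilde h_1$ equals $\sum_{a\le1}(E_{1a}E_{a1}-E_{2a}E_{a2})$. Therefore
$$[I(1),\tilde h_1]=2\varepsilon_2\big(E_{11}(1)-E_{22}(1)\big).$$
This proves (7), and with it Theorem A. ∎

## 4. Proof of Theorem B

Here $\hbar=1$ and $k=-N\varepsilon_1\ne0$. We may take $\alpha=0$, and we write $\operatorname{ev}=\operatorname{ev}_0$. We will find many independent elements in the image, and then show that their preimages span $Y/(\mathbf c-k)$.

### 4.1. Independence

Say that an element of $\widehat U$ has *order* $\le d$ if its PBW expansion contains only monomials of length $\le d$. Its *symbol* is its part of length $d$.

We regard a symbol as a function on the space of complex matrices $J=(J_{ab})_{a,b\in\mathbb Z}$ with $J_{a+N,b+N}=J_{ab}$ and finitely many nonzero diagonals, by substituting $J_{ab}$ for $E_{ab}$. Only finitely many monomials of length $d$ are nonzero at a given $J$. Symbols are multiplicative, by continuity from $U$. Consequently, ordered monomials in elements with algebraically independent symbols are linearly independent.

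The element $w_{ab}^{(r)}$ has order $\le r+1$, and its symbol is a sum over paths:
$$\bar w^{(r)}_{ab}(J)=\sum_{n_1,\dots,n_r\le\min(a,b)}J_{an_1}J_{n_1n_2}\cdots J_{n_rb}.$$

**Lemma 5.** *The functions $\bar w^{(r)}_{ab}$ with $r\ge0$ and $1\le\min(a,b)\le N$ are algebraically independent.*

*Proof.* Fix a finite set $\mathcal I$ of such pairs $(a,b)$. We claim the following. Given $J$, $r$ and $(a,b)\in\mathcal I$, one can modify $J$ so as to change $\bar w^{(r)}_{ab}$ by any prescribed amount, without changing any other $\bar w^{(r')}_{a'b'}$ with $r'\le r$ and $(a',b')\in\mathcal I$. Applying the claim in increasing order of $r$ shows that any finite family of our functions takes arbitrary values, which proves the lemma.

The case $r=0$ is clear. For $r\ge1$ take a large integer $D$, and consider the path $a=n_0,n_1,\dots,n_{r+1}=b$ with
$$n_j=b-\sum_{l=j}^rD^l\qquad(1\le j\le r).$$
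Its step number $0$ is negative, and its step number $j\ge1$ has size $D^j$. Add a scalar $\xi$ to the entries of $J$ in the positions $(n_j,n_{j+1})$ and their periodic translates.

Expand the new value of $\bar w^{(r')}_{a'b'}$. If a path uses the $j$-th new step $\mu_j$ times, then
$$b'-a'=\sum_{j\ge1}(\mu_j-\mu_0)D^j+O(1),$$
with the error bounded independently of $D$. For large $D$, all $\mu_j$ are therefore equal. The path has at most $r+1$ steps. So it either uses no new step, or uses each new step once and no other step.

In the second case $r'=r$ and $b'-a'=b-a$. The first step of the path cannot be positive, so it is step number $0$. Hence $a'\equiv a$, and so $(a',b')=(a,b)$.

The path $n_0,\dots,n_{r+1}$ itself does occur. Thus $\bar w^{(r)}_{ab}$ changes by a positive integer multiple of $\xi^{r+1}$, which proves the claim. ∎

### 4.2. Elements of the image

Give $x^\pm_{i,r}$ and $h_{i,r}$ *filtration degree* $r$. Give $x^+_{i,r}$ *height* $1$ and $E_{ab}$ height $b-a$. Let $F_rY^+$ be the span of the monomials in the $x^+_{i,s}$ of filtration degree $\le r$.

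Say that a series $\sum_r y_ru^{-r-1}$ has *type* $j$ if $y_r\in\operatorname{ev}(F_{r+j}Y^+)$ for all $r$. Shifting $u$, or taking the commutator with $E_{a,a+1}$, preserves type. A product of series of types $j$ and $j'$ has type $j+j'-1$.

**Lemma 6.** *Let $n=b-a\ge1$. If $n\not\equiv0$, then $w_{ab}$ has type $0$. If $n\equiv0$, then $w_{ab}-w_{a+1,b+1}$ has type $0$ and $w_{ab}$ has type $1$.*

*Proof.* We use induction on $n$. The case $n=1$ is Theorem A. For $n\ge2$, (3) and (4) give
$$[E_{a,a+1},w_{a+1,b}]=w_{ab}+w_{a,a+1}w_{a+1,b}-\delta_{n\equiv0}\,w_{a+1,b+1}.\tag{8}$$

If $n\not\equiv1$, then $w_{a+1,b}$ has type $0$, and (8) gives the type $0$ assertions.

If $n\equiv1$, then (4) also gives $[E_{a,a+1},w_{a,b-1}]=-w_{ab}-w_{a,a+1}w_{a,b-1}$. Subtracting this from (8), we obtain
$$2w_{ab}=[E_{a,a+1},\,w_{a+1,b}-w_{a,b-1}]-w_{a,a+1}(w_{a+1,b}+w_{a,b-1}).$$
The right side has type $0$ by induction.

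Finally let $n\equiv0$. Adding $N$ consecutive differences and using (5) shows that $w_{ab}(u)-w_{ab}(u+k)$ has type $0$. Its coefficient of $u^{-r-2}$ is $k(r+1)w^{(r)}_{ab}$ plus a linear combination of the $w^{(l)}_{ab}$ with $l<r$. Since $k\ne0$, induction on $r$ gives $w^{(r)}_{ab}\in\operatorname{ev}(F_{r+1}Y^+)$. ∎

For each $n\ge1$ and $r\ge0$, Lemma 6 lets us choose elements of $F_rY^+$ of height $n$ with the following images.

- If $n\not\equiv0$: the elements $w^{(r)}_{a,a+n}$ for $1\le a\le N$.
- If $n\equiv0$: the elements $w^{(r)}_{a,a+n}-w^{(r)}_{a+1,a+1+n}$ for $1\le a<N$, together with $w^{(r-1)}_{1,1+n}$ when $r\ge1$.

Assign the chosen elements the bidegree $(n,r)$. Their number is
$$d_{n,r}=\begin{cases}N-1&\text{if }n\equiv0\text{ and }r=0,\\ N&\text{otherwise.}\end{cases}$$
Let $\mathcal B^+$ be the family of ordered monomials in the chosen elements, and let $\mathcal B^-=\omega(\mathcal B^+)$. Let $\mathcal B^0$ be the family of monomials in the $h_{i,r}$ with $(i,r)\ne(0,0)$.

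We claim that $\operatorname{ev}(\mathcal B^0)$ is a basis of $\mathbb C[w^{(r)}_{aa}:1\le a\le N,\ r\ge0]$. This algebra is a polynomial ring by Corollary 4 and Lemma 5. Over any commutative $\mathbb C$-algebra, consider the map
$$(g_1,\dots,g_N)\longmapsto(H_i=g_i/g_{i+1})_{i=1}^N,\qquad\text{where } g_{N+1}(u)=g_1(u+k).$$
It is a bijection from tuples of series $g_i=u^{-1}+O(u^{-2})$ to tuples of series $H_i=1+O(u^{-1})$ with $\prod H_i=1+ku^{-1}+O(u^{-2})$. Indeed, $\ell=\log(ug_1)$ must solve
$$\ell(u)-\ell(u+k)=\log\Big(\frac u{u+k}\prod_iH_i\Big)=O(u^{-2}),$$
and this equation has a unique solution $\ell=O(u^{-1})$ because $k\ne0$. So the corresponding homomorphism of polynomial rings is an isomorphism, which is the claim.

The images of the chosen elements differ from the $w^{(r)}_{ab}$ with $1\le a\le N$, $a<b$ by an invertible linear change that preserves order. By Lemma 5 and the claim,
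$$\text{the images under }\operatorname{ev}\text{ of the products in }\mathcal B=\mathcal B^-\mathcal B^0\mathcal B^+\text{ are linearly independent.}\tag{9}$$

We have also shown that the image contains every $w^{(r)}_{ab}$, in particular every $w^{(0)}_{ab}=E_{ab}$. By the formulas of Theorem A, the $w^{(r)}_{ab}$ generate the image. It remains to prove that $\mathcal B$ spans $\bar Y=Y/(\mathbf c-k)$.

### 4.3. Spanning

Let $\mathfrak s$ be the Lie algebra with generators $X^\pm_{i,r},H_{i,r}$ and relations
$$[H_{i,r},H_{j,s}]=0,\qquad[X^+_{i,r},X^-_{j,s}]=\delta_{ij}H_{i,r+s},\qquad[H_{i,r},X^\pm_{j,s}]=\pm C_{ij}X^\pm_{j,r+s},$$
$$[X^\pm_{i,r},X^\pm_{i,s}]=0,\qquad(\operatorname{ad}X^\pm_{i,0})^{1-C_{ij}}X^\pm_{j,s}=0\quad(i\ne j).$$
These relations hold in the associated graded algebra $\operatorname{gr}\bar Y$ of the filtration $F_r\bar Y$ by filtration degree. The third follows from (1). For the fourth, (Y2) shows that the bracket depends only on $r+s$, and it is antisymmetric. Hence there is a surjection $U(\mathfrak s)\to\operatorname{gr}\bar Y$.

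The Lie algebra $\mathfrak s$ is graded by $Q\times\mathbb Z_{\ge0}$, where $Q=\bigoplus_i\mathbb Z\alpha_i$ is the affine root lattice. We have $\mathfrak s=\mathfrak s^-\oplus\mathfrak s^0\oplus\mathfrak s^+$, where $\mathfrak s^\pm$ is generated by the $X^\pm_{i,r}$ and $\mathfrak s^0$ is spanned by the $H_{i,r}$.

**Lemma 7.** *The part of $\mathfrak s^+$ of height $n$ and degree $r$ has dimension at most $d_{n,r}$.*

*Proof.* The operators $\operatorname{ad}X^\pm_{i,0}$ are locally nilpotent, so $\dim\mathfrak s_{\beta,r}$ is invariant under the Weyl group.

Let $\delta=\sum_i\alpha_i$. Suppose that $\mathfrak s_{\beta,r}\ne0$, with $\beta$ positive and $\beta\notin\mathbb Z\delta$. Then $(\beta,\beta)>0$, so some simple reflection $s_i$ lowers the height of $\beta$. Either $s_i\beta$ is still positive, or $\beta$ is a multiple of $\alpha_i$. In the latter case $\beta=\alpha_i$, by the fourth relation. By induction on height, $\beta$ is a real root and $\dim\mathfrak s_{\beta,r}\le1$. The same applies to negative $\beta$.

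There are $N$ real roots of each height $n\not\equiv0$, and none of height $n\equiv0$. It remains to bound $\dim\mathfrak s_{m\delta,r}$ for $m\ge1$.

Let $\mathcal R=\mathbb C[z,t^{\pm1}]$. Sending $X^\pm_{i,r}$ to $z^r$ times the Chevalley generator defines a graded surjection $\mathfrak s\to\mathfrak{sl}_N\otimes\mathcal R$. By the above, its kernel has weights in $\mathbb Z\delta$. The kernel is an ideal, so it commutes with all $X^\pm_{i,r}$ and is central.

Since $\mathfrak s$ is perfect, this kernel is a graded quotient of the kernel of the universal central extension of $\mathfrak{sl}_N\otimes\mathcal R$. By Kassel's theorem [Ka], the latter is $\Omega^1_{\mathcal R}/d\mathcal R$. Its component of $t$-degree $m\ne0$ and $z$-degree $r$ has dimension $0$ for $r=0$ and dimension $1$ for $r\ge1$. Adding the $N-1$ dimensions coming from $\mathfrak{sl}_N\otimes\mathcal R$ gives the bound. ∎

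We now prove, by induction on $r$, that $F_r\bar Y$ is spanned by the elements of $\mathcal B$ of total degree $\le r$. This is trivial for $F_{-1}\bar Y=0$. Assume it in all degrees less than $r$, and let $r'\le r$.

By (9) and the induction hypothesis, the monomials in $\mathcal B^+$ of bidegree $(n,r')$ are linearly independent modulo $F_{r'-1}\bar Y$. Their classes lie in the image of $U(\mathfrak s^+)_{n,r'}$. By Lemma 7 and the PBW theorem, the dimension of that image is at most the (finite) number of these monomials. So their classes span it.

Applying $\omega$ gives the same statement for $\mathcal B^-$ and $U(\mathfrak s^-)$. The classes of $\mathcal B^0$ span the image of $U(\mathfrak s^0)$. Since $U(\mathfrak s)=U(\mathfrak s^-)U(\mathfrak s^0)U(\mathfrak s^+)$, the elements of $\mathcal B$ of degree $r$ span $\operatorname{gr}_r\bar Y$. This completes the induction.

By (9), $\mathcal B$ is a basis of $\bar Y$ and $\operatorname{ev}$ is injective on $\bar Y$. ∎

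## 5. Proof of Theorem C

### 5.1. Sufficiency

If $\hbar=0$, the condition says $\varepsilon_1=\varepsilon_2=0$. We may then send all generators with $r\ge1$ to $0$.

If $\hbar\ne0$ and $\hbar k=-N\varepsilon_1$, we use Theorem A.

If $\hbar\neq 0$ and $\hbar k=-N\varepsilon_2$, we compose three maps: the isomorphism $Y_{\varepsilon_1,\varepsilon_2}\to Y_{\varepsilon_2,\varepsilon_1}$ given by $i\mapsto-i$, the map of Theorem A, and the automorphism
$$E_{ij}(s)\mapsto-(-1)^{i-j+sN}E_{N+1-j,\,N+1-i}(s)$$
of $\widehat U$. The last map preserves degrees and acts on the Chevalley generators by $i\mapsto-i$. So the composite is an evaluation map.

### 5.2. Necessity

Suppose that an evaluation map is given. Let $\Lambda=\{\lambda\in\mathbb C^{\mathbb Z/N}:\sum_i\lambda_i=k\}$. For $\lambda\in\Lambda$, let $M(\lambda)$ be the Verma module of $U$ with highest vector $v$ such that $h_{i,0}v=\lambda_iv$ and $\sum_{i=1}^NE_{ii}v=0$.

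This module is smooth, so $Y$ acts on it. By (Y1) and preservation of degrees, $x^\pm_{i,r}$ shifts its $Q$-grading by $\pm\alpha_i$, and $h_{i,r}$ preserves that grading.

Fix $i$ and put $v_l=(x^-_{i,0})^lv$. Each $v_l$ spans its graded component, so it is an eigenvector of every $h_{j,r}$. The eigenvalues are polynomials in $\lambda$, because only finitely many PBW terms of an element of $\widehat U$ act nontrivially on $v_l$.

From $[\tilde h_i,x^-_{i,r}]=-2x^-_{i,r+1}$ we get $x^-_{i,r}v_l=z_l^rv_{l+1}$ for some polynomials $z_l(\lambda)$. From $[x^-_{i,1},x^-_{i,0}]=-\hbar(x^-_{i,0})^2$ we get $z_{l+1}=z_l-\hbar$. Put $a_i=z_0$ and $b_i=a_i-\hbar\lambda_i$. These are polynomial functions on $\Lambda$, and
$$x^-_{i,r}v_l=(a_i-l\hbar)^rv_{l+1},\qquad h_{i,r}v=\lambda_ia_i^rv,\qquad h_i(u)v=\frac{u-b_i}{u-a_i}\,v.\tag{10}$$

Now take $\lambda$ with $\lambda_i=n-1$ for a large integer $n$, and with $\lambda_{i+1}\ne0$. Such $\lambda$ are Zariski dense in $\Lambda$. The vector $v_n$ is singular and generates a copy of $M(\lambda')$, where $\lambda'=\lambda-n\alpha_i$. Thus (10) also applies with $v_n$ as highest vector. We mark values at $\lambda'$ by primes. The first formula in (10) gives
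$$a_i'=a_i-n\hbar.\tag{11}$$

If $\hbar\neq0$, we compute $h_{i+1}(u)v_n$ from (1) and (10). The resulting product telescopes, and we obtain
$$\frac{u-b_{i+1}}{u-a_{i+1}}\cdot\frac{u-b_i+\varepsilon_1}{u-a_i-\varepsilon_2}\cdot\Big(\frac{u-b_i+\varepsilon_2}{u-a_i-\varepsilon_1}\Big)^{\delta_{N,2}}=\frac{u-b'_{i+1}}{u-a'_{i+1}}.\tag{12}$$
Here $b_{i+1}\ne a_{i+1}$. Also $b_i-\varepsilon_p\ne a_i+\varepsilon_q$ for $p,q\in\{1,2\}$, because $n$ is large.

**Case 1: $\hbar\ne0$ and $N\ge3$.** The left side of (12) must have a cancellation. So one of the following holds:
$$(\mathrm R_i)\quad a_{i+1}=b_i-\varepsilon_1,\qquad\qquad(\mathrm L_i)\quad b_{i+1}=a_i+\varepsilon_2 .$$
By Zariski density, one of them holds identically on $\Lambda$. Let $S$ be the set of $i$ for which $(\mathrm R_i)$ does. Summing $a_{i+1}-a_i$ over $i\in\mathbb Z/N$ gives
$$\sum_{i\in S}(\varepsilon_1+\hbar\lambda_i)-\sum_{i\notin S}(\varepsilon_2+\hbar\lambda_{i+1})=0\quad\text{on }\Lambda.$$
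The coefficient of $\hbar\lambda_i$ is $|S\cap\{i-1,i\}|-1$, and it must be independent of $i$.

If $S=\mathbb Z/N$, we obtain $\hbar k=-N\varepsilon_1$. If $S=\varnothing$, we obtain $\hbar k=-N\varepsilon_2$.

Otherwise $S$ consists of every second node, so $N\ge4$. For $i\notin S$, the identities $(\mathrm L_i)$ and $(\mathrm R_{i+1})$ show that $a_{i+2}-a_i$ is constant on $\Lambda$. But $x^-_{i+2,r}$ commutes with $x^-_{i,0}$, so $a'_{i+2}=a_{i+2}$. This contradicts (11).

**Case 2: $\hbar\ne0$ and $N=2$.** Take $i=0$. Now (12) requires two cancellations. The only possibility is
$$b_1=a_0+\varepsilon,\qquad a_1=b_0-\tilde\varepsilon\qquad\text{with }\varepsilon,\tilde\varepsilon\in\{\varepsilon_1,\varepsilon_2\},$$
and a third cancellation is impossible. Since $\Lambda$ is a line, these equalities hold identically for one choice of $\varepsilon,\tilde\varepsilon$. Hence
$$\hbar k=(a_0-b_0)+(a_1-b_1)=-\varepsilon-\tilde\varepsilon.$$
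The remaining zero in (12) is $b_1'=b_0-(\hbar-\tilde\varepsilon)$, which equals $a_0'+\tilde\varepsilon$ by (11). The identity $b_1=a_0+\varepsilon$ at $\lambda'$ then forces $\tilde\varepsilon=\varepsilon$. So $\hbar k=-2\varepsilon$, as required.

**Case 3: $\hbar=0$.** We must show that $\varepsilon_1=\varepsilon_2=0$. The defining relations now give
$$[h_{i+1,r},x_i^-[\phi]]=x_i^-\big[\big((z+\varepsilon_2)^r+\delta_{N,2}(z+\varepsilon_1)^r\big)\phi\big].$$
So (12) is replaced by
$$\frac{\lambda_{i+1}}{u-a_{i+1}}+\frac n{u-a_i-\varepsilon_2}+\frac{n\,\delta_{N,2}}{u-a_i-\varepsilon_1}=\frac{\lambda'_{i+1}}{u-a'_{i+1}}.$$

For $N\ge3$ this forces $a_{i+1}=a_i+\varepsilon_2$ identically. Summing over $i$ gives $\varepsilon_2=0$, and hence $\varepsilon_1=0$.

For $N=2$, suppose that $\varepsilon_1=-\varepsilon_2\ne0$, and take $i=0$. The first term must cancel one of the other two. So $a_1-a_0$ is identically equal to a constant $\varepsilon\in\{\pm\varepsilon_1\}$. The remaining pole is $a_1'=a_0-\varepsilon=a_0'-\varepsilon$. Thus $\varepsilon=-\varepsilon$, a contradiction. ∎
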